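\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\title[Nilpotent coverings of commutators]{On Shumyatsky's theorem about nilpotent coverings of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shumyatsky proved that countably many nilpotent subgroups suffice to cover the commutators of a profinite group $G$ exactly when $G'$ is finite-by-nilpotent. A short proof of this theorem is given. It rests on one category lemma and on a direct computation in an endomorphism ring, and it needs no induction on the nilpotency class or on the order of a group.
\end{abstract}
\maketitle

\section{Introduction}

By Baire's theorem, a countable covering of a profinite group $G$ by closed subgroups has an open member, and so it says a good deal about $G$. If only the commutators $[x,y]=x^{-1}y^{-1}xy$ are covered, one hopes for similar information about the closed subgroup $G'$ that they generate. For instance, if the covering subgroups are periodic, or of finite rank, then so is $G'$ (see \cite{dms15}), and if they are procyclic, then $G'$ is finite-by-procyclic \cite{as}. The subject is surveyed in \cite{survey}.

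This note concerns nilpotent covering subgroups. We give a new proof of the main theorem of Shumyatsky's paper \cite{shu}. In its statement $Z_1\le Z_2\le\cdots$ is the upper central series.

\begin{theorem}\label{main}
Each of the following properties of a profinite group $G$ implies the other two.
\begin{enumerate}
\item There are countably many nilpotent subgroups whose union contains every commutator of $G$;
\item $G'$ is finite-by-nilpotent;
\item $Z_m(G')$ is open in $G'$ for some $m\ge1$.
\end{enumerate}
\end{theorem}

Detomi, Morigi and Shumyatsky extended the theorem to multilinear commutator words and finite-by-nilpotent covering subgroups \cite{dmsnil}. They also showed that a countable covering of the values of such a word by cosets of nilpotent subgroups makes the verbal subgroup virtually nilpotent \cite{dmscos}. The result of \cite{dmsnil} is quoted here from \cite{dmscos}. We have not been able to consult its proof, and the comparison that follows is with \cite{shu}, in the numbering of the arXiv version.

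The proof in \cite{shu} uses three different category arguments. It shows that $G'$ has an open nilpotent subgroup and proceeds by induction on the class of that subgroup. Each step depends on a lemma about modules \cite[Lemma 3.4]{shu}. That lemma is proved by reducing to finite modules of prime-power order and then making a second induction, with separate arguments for metabelian quotients and for a perfect commutator subgroup.

The main simplification here is a direct proof of the module lemma, in the form that we need (Lemma \ref{module}). Each Sylow subgroup yields a nilpotent ring of endomorphisms, and the rings belonging to different primes annihilate each other. The reductions, the case distinction and the second induction all disappear. Moreover, a single category argument (Lemma \ref{baire}) replaces the three. It provides one open subgroup that serves for all factors of a central series at once, which removes the induction on the class too.

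Several ingredients are borrowed. The subgroup $K$ in Lemma \ref{baire} and the combination of Fitting's and Schur's theorems in Lemma \ref{virtual} come from \cite{shu}. The commutator calculation in Lemma \ref{baire} is a special case of one in \cite[Section 2]{dmscos}. The Focal Subgroup Theorem has been used before to prove nilpotency of a commutator subgroup, for example in \cite{bs}.

Apart from elementary facts, only the following classical results are assumed.
\begin{itemize}
\item \emph{Baire} \cite[p.~200]{kelley}: if countably many closed sets cover a non-empty locally compact Hausdorff space, one of them has an interior point.
\item \emph{Fitting} \cite[5.2.8]{rob}: a product of finitely many nilpotent normal subgroups is nilpotent.
\item \emph{Schur} (for $m=1$) and \emph{Baer} \cite[10.1.4, 14.5.1]{rob}: if $L/Z_m(L)$ is finite, so is the term $\gamma_{m+1}(L)$ of the lower central series.
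\item \emph{The Focal Subgroup Theorem} \cite[Theorem 7.3.4]{gor}: if $S$ is a Sylow subgroup of a finite group $Q$, then $S\cap Q'$ is generated by the commutators of $Q$ that lie in $S$.
\end{itemize}

\section{On finite groups whose commutators act unipotently}

In this section abelian groups are written additively, and an element acting on an abelian group $A$ has the same name as its image in $\operatorname{End}(A)$. Subrings need not contain $1$.

\begin{lemma}\label{module}
Let $Q$ be a finite group, and let $Q'$ act on an abelian group $A$ so that the endomorphism $a-1$ is nilpotent for each commutator $a$ of $Q$. Then there is $t\ge1$ such that $(g_1-1)\cdots(g_t-1)=0$ in $\operatorname{End}(A)$ for all $g_1,\dots,g_t\in Q'$.
\end{lemma}

\begin{proof}
For each prime $p$ dividing $|Q'|$ choose a Sylow $p$-subgroup $P$ of $Q'$, and let $I_p$ be the additive subgroup of $\operatorname{End}(A)$ spanned by the elements $g-1$ with $g\in P$. The identity
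\begin{equation}\label{aug}
gh-1=(g-1)h+(h-1)
\end{equation}
shows that $I_p$ is invariant under right multiplication by $P$. In particular, $I_p$ is a subring.

Let $a\in P$ be a commutator of $Q$, and put $x=a-1$. Expanding $(1+x)^{|P|}=1$ gives $|P|x=x^2f(x)$ for an integer polynomial $f$. Hence $|P|^jx=x^{j+1}f(x)^j=0$ for large $j$. By the Focal Subgroup Theorem such elements $a$ generate $P$, so \eqref{aug} shows that $g-1$ has $p$-power additive order for every $g\in P$. Thus $I_p$ is a finite $p$-group. The semidirect product $I_p\rtimes P$, formed with respect to right multiplication, is then a finite $p$-group, and so is nilpotent. In it the commutator of $y\in I_p$ and $g\in P$ is $y(g-1)$. Therefore the ring $I_p$ is nilpotent.

If $p\ne q$, then $I_pI_q=0$, because the two factors have coprime orders. Consequently $I=\sum_pI_p$ is a nilpotent ring, say $I^t=0$. The set $1+I$ is closed under multiplication and contains the images of the chosen Sylow subgroups, which generate $Q'$. So $g-1\in I$ for all $g\in Q'$.
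\end{proof}

\section{On groups with a nilpotent covering of commutators}

Subgroups of profinite groups are now taken to be closed, and generation is topological. This does not affect condition (1) of the theorem, since the closure of a nilpotent subgroup is nilpotent. Commutators are left-normed, and $[x,{}_ka]$ means $[x,a,\dots,a]$ with $k$ copies of $a$. We use the identities
\[
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z.
\]
By the first of them, a subgroup $N$ normalizes $[N,v]=\langle[n,v]\mid n\in N\rangle$ for any element $v$. The next two lemmas share the following setting.

\begin{hypothesis}\label{hyp}
The group $G$ is profinite, and each of its commutators lies in one of the nilpotent subgroups $G_1,G_2,\dots$.
\end{hypothesis}

\begin{lemma}\label{baire}
Under Hypothesis \ref{hyp}, let $X$ and $Y$ be non-empty open subsets of $G$. Then there are $u\in X$, $v\in Y$, an open normal subgroup $N$ of $G$ and $k\ge1$ such that
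\begin{enumerate}
\item[(a)] $N'$ and $[N,v]$ are nilpotent;
\item[(b)] $[n,{}_k[u,v]]=1$ for all $n\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{(x,y)\in X\times Y\mid[x,y]\in G_i\}$ are closed in $X\times Y$ and cover it. By Baire's theorem one of them contains a set $uN\times vN$ with $N$ open and normal in $G$. Hence
\[
K=\langle[x,y]\mid x\in uN,\ y\in vN\rangle
\]
is nilpotent. Conjugation by $N$ preserves both cosets, so $N$ normalizes $K$.

Let $n,h\in N$ and $y\in vN$. From $[un,y]=[u,y]^n[n,y]$ we get $[n,y]\in K$, and then $[n,vh]=[n,h][n,v]^h$ gives $[n,h]\in K$. This proves (a). Finally, $K$ contains both $a=[u,v]$ and $[n,a]=(a^{-1})^na$. So (b) holds as soon as $k$ exceeds the class of $K$.
\end{proof}

Both conclusions persist when $N$ is made smaller and $k$ larger. Hence, for finitely many pairs $(X,Y)$, the same $N$ and $k$ can be used.

\begin{lemma}\label{virtual}
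Under Hypothesis \ref{hyp}, there is an open normal subgroup $U$ of $G$ such that $U\cap G'$ is nilpotent.
\end{lemma}

\begin{proof}
Lemma \ref{baire}(a) gives an open normal subgroup $H$ with $H'$ nilpotent. Apply it again with $X=G$ and with $Y$ running over the cosets of $H$. We obtain a transversal $v_1,\dots,v_r$ of $H$ and an open normal subgroup $V\le H$ of $G$ such that every $[V,v_i]$ is nilpotent. The subgroup $[V,H]\le H'$ is nilpotent and normal in $G$. Since $[x,hv_i]=[x,v_i][x,h]^{v_i}$, we have
\[
[V,G]=[V,v_1]\cdots[V,v_r][V,H],
\]
a product of nilpotent normal subgroups of $V$. By Fitting's theorem $[V,G]$ is nilpotent. The image of $V$ in $G/[V,G]$ is central and has finite index, so $G'/[V,G]$ is finite by Schur's theorem. Thus $[V,G]$ is open in $G'$, and it contains $U\cap G'$ for some open normal subgroup $U$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
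We first dispose of the standard implications. If (3) holds, then Baer's theorem gives (2). So does (1) hold, because the subgroups $\langle g\rangle Z_m(G')$ with $g\in G'$ are nilpotent, are finite in number and cover $G'$. If (2) holds, choose $m\ge1$ with $\gamma_{m+1}(G')$ finite, and an open normal subgroup $W$ of $G'$ meeting $\gamma_{m+1}(G')$ trivially. Then $W\le Z_m(G')$, which gives (3).

It remains to deduce (3) from Hypothesis \ref{hyp}. Take $U$ from Lemma \ref{virtual}, and put $F=U\cap G'$ and $Q=G/U$. Then $Q$ is finite, the natural map identifies $G'/F$ with $Q'$, and $Z_c(F)=F$ for some $c\ge1$. Apply Lemma \ref{baire}(b) to all pairs of cosets of $U$. We obtain an open normal subgroup $N$ of $G$ and $k\ge1$ such that every commutator of $Q$ is the image of an element $a\in G'$ satisfying
\begin{equation}\label{engel}
[n,{}_ka]=1\quad\text{for all }n\in N.
\end{equation}

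For $0\le j\le c$ set $M_j=N\cap Z_j(F)$. These subgroups are normal in $G$, with $M_0=1$ and $[M_j,F]\le M_{j-1}$ for $j\ge1$. Therefore conjugation induces an action of $G'/F=Q'$ on the abelian group
\[
A=M_1/M_0\oplus\dots\oplus M_c/M_{c-1}.
\]
On each summand, $g-1$ is induced by the map $x\mapsto[x,g]$. By \eqref{engel}, Lemma \ref{module} applies. It yields $t\ge1$ such that
\[
[x,g_1,\dots,g_t]\in M_{j-1}
\]
whenever $1\le j\le c$, $x\in M_j$ and $g_1,\dots,g_t\in G'$. Hence $M_c\le Z_{ct}(G')$. As $M_c=N\cap U\cap G'$ is open in $G'$, so is $Z_{ct}(G')$.
\end{proof}

We close with a comment on the Focal Subgroup Theorem. The proof in \cite{shu} quotes one of its consequences: if all commutators of a finite group $Q$ are $p$-elements, then $Q'$ is a $p$-group. Some such input is to be expected, since Theorem \ref{main} itself implies this fact. Indeed, let $B$ be an infinite Cartesian power of the regular module $\mathbb F_pQ$, and let $G=B\rtimes Q$. The commutators of $G$ lie in the nilpotent subgroups $B\langle a\rangle$, where $a$ is a commutator of $Q$. If $1\ne g\in Q'$ had order prime to $p$, then $g-1$ would be injective on the infinite subgroup $[B,g]$ of $G'$. That subgroup would meet every $Z_m(G')$ trivially, contrary to (3).

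\end{document}
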